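# A short proof that products of well-filtered dcpos are well-filtered

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. He recently proved that an arbitrary product of Scott well-filtered dcpos is Scott well-filtered. We give a half-page proof from the definitions and Zorn's lemma. It applies the hypothesis to the coordinate slices through one maximal point, and it treats finite and infinite products alike.

## 1. The theorem and what is new

**Theorem** (He [1, Theorem 3.5]). *Let $(P_i)_{i\in I}$ be any family of dcpos, each well-filtered in its Scott topology. Then $R=\prod_{i\in I}P_i$, ordered coordinatewise, is well-filtered in its Scott topology.*

**Previous results.** Xi and Lawson [6] proved that complete lattices are Scott well-filtered. Shen, Xi, Xu and Zhao [5] proved that topological products of well-filtered spaces are well-filtered. The Scott topology of a product can be strictly finer than the product topology, and Xu and Zhao asked what happens for the Scott topology [7, Questions 4.7 and 4.9]. The analogue of the theorem for sobriety is false, by Miao, Xi, Jia, Li and Zhao [4], even for complete lattices [2].

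The theorem above answers the two questions and is the main result of [1]. To my knowledge, the proof there is the only earlier one. It takes a minimal closed set $A$ meeting a filtered family of compact sets and determines its structure. Each projection of $A$ is shown to be closed and again minimal, hence a principal ideal. Then $A$ is shown to split along each coordinate. Finally, a greatest element of $A$ is assembled by finite coordinate replacements and a directed supremum.

**What is new.** Our proof needs neither this structure theory nor the assembly. We choose a maximal point $a\in A$ at the outset and apply well-filteredness to the *slices of $A$ through $a$*, in place of the projections of $A$. A slice is automatically closed. Any point of it can by definition be substituted into $a$ without leaving $A$, so the maximality of $a$ finishes the proof.

Section 3 contains the whole proof. Section 4 compares it with [1] and credits the shared ingredients. Section 5 is an independent supplement.

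## 2. Conventions

Topological terms refer to the Scott topology unless stated otherwise. Thus a set is closed if it is a lower set closed under directed suprema, and the saturated sets are the upper sets. Directed sets are nonempty. A family of sets is *filtered* if it is nonempty and the intersection of any two members contains a member. Taking complements in the usual definition, a dcpo is *well-filtered* if it satisfies:

> **(WF)** A closed set that meets every member of a filtered family of compact upper sets meets their intersection.

Compactness is preserved by continuous images, by intersection with a closed set, and by the upper closure $H\mapsto{\uparrow}H$. We use it in its finite-intersection form:

> **(C)** If every member of a filtered family of closed sets meets a compact set $H$, then the members have a common point in $H$.

For $x\in R$ and $t\in P_i$, let $x[i:=t]$ be $x$ with its $i$-th coordinate replaced by $t$. Directed suprema in $R$ are computed coordinatewise. So the projections $\pi_i$ and the maps $x\mapsto x[i:=t]$ and $t\mapsto x[i:=t]$ preserve directed suprema, and are therefore continuous.

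## 3. Proof of the theorem

Let $\mathcal K$ be a filtered family of compact upper sets in $R$, and let $C$ be a closed set meeting each of them. By (C) and Zorn's lemma, there is a minimal closed set $A\subseteq C$ meeting each of them. The sets $K\cap A$, for $K\in\mathcal K$, form a filtered family $\mathcal S$ of nonempty compact sets. Minimality, applied to $E\cap A$, gives:

$$\text{a closed set } E \text{ that meets every } S\in\mathcal S \text{ contains } A. \tag{$*$}$$

Since $A$ is nonempty and closed under directed suprema, it has a maximal element $a$, again by Zorn's lemma. It suffices to show that $a$ is the greatest element of $A$. For then $a$ lies in every upper set that meets $A$, and so $a\in C\cap\bigcap\mathcal K$.

Fix $i\in I$ and abbreviate $x[i:=t]$ to $x[t]$. For $x\in R$, the *slice*
$$A_x=\{t\in P_i : x[t]\in A\}$$
is closed in $P_i$, and it decreases as $x$ increases.

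**Step 1: $A_a$ meets $\pi_i(S)$ for each $S\in\mathcal S$.** Consider the lower set
$$E=\{x\in R : A_x\cap\pi_i(S)\neq\varnothing\}.$$
If $D\subseteq E$ is directed, then by (C) the slices $A_d$, for $d\in D$, have a common point $t\in\pi_i(S)$. Hence $(\sup D)[t]=\sup_{d\in D}d[t]\in A$, and $\sup D\in E$. So $E$ is closed. It contains $S$, because $x[x_i]=x\in A$ for $x\in S$. It therefore meets every member of the filtered family $\mathcal S$, and $(*)$ gives $a\in E$.

**Step 2: $x_i\le a_i$ for all $x\in A$.** The sets ${\uparrow}\pi_i(S)$, for $S\in\mathcal S$, form a filtered family of compact upper sets in $P_i$. By Step 1 and (WF), some $p\in A_a$ lies in all of them. Thus the closed set $\{x\in R : x_i\le p\}$ meets every $S\in\mathcal S$, and by $(*)$ it contains $A$. In particular $a\le a[p]$. But $a[p]\in A$ and $a$ is maximal in $A$, so $p=a_i$.

As $i$ was arbitrary, $a$ is the greatest element of $A$. $\blacksquare$

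**Remark.** The converse for nonempty products [1, Corollary 3.7] is the usual retract argument. Suppose $R$ is well-filtered and $z\in R$. Let a closed set $F\subseteq P_i$ meet each member $H$ of a filtered family of compact upper sets. Apply (WF) to $\pi_i^{-1}(F)$ and the sets ${\uparrow}\{z[i:=t]:t\in H\}$. The $i$-th coordinate of the resulting point lies in $F$ and in every $H$.

## 4. Comparison with the earlier proof

The minimal set $A$ comes from the topological Rudin lemma of Heckmann and Keimel [3]. Such sets are called *Rudin sets*, and $(*)$ is the standard way to use their minimality. The compactness argument in Step 1 is the one in [1, Lemma 3.4, Claim 2]. Taking a maximal point of a minimal closed set is a device familiar from the work of Xi and Lawson [6].

Working with the slices through that point removes the following stages of He's proof.

| Stage in [1] | Why it is not needed here |
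|---|---|
| Each $\pi_i(A)$ is closed (Lemma 3.4, Claim 3). | We use a slice, which is a continuous preimage of $A$. |
| Each $\pi_i(A)$ is a Rudin set (Claim 4), hence principal by a quoted characterization (Theorem 3.3). | The definition (WF) is applied directly to the slice. |
| $A$ is the product of $\pi_i(A)$ and its projection to the other coordinates, so coordinates can be replaced (Claims 5 and 6). | The only replacement made is $a[p]$, which lies in $A$ because $p\in A_a$. |
| Finitely many coordinates can be replaced, by induction (Lemma 3.4(3)). | By maximality, the replacement does not move $a$. |
| A greatest element is built as a directed supremum over the finite subsets of $I$ (Theorem 3.5). | The same point $a$ serves for every coordinate. |

## 5. Supplement: a derivation from two older theorems

The theorem can also be deduced, without handling Rudin sets, from two results that predate the questions of Xu and Zhao. Nothing above depends on this section.

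* **(XL)** Every complete lattice is well-filtered in its Scott topology [6, Corollary 3.2].
* **(SXXZ)** Every product of well-filtered $T_0$ spaces is well-filtered in the product topology [5].

We map $R$ into a complete lattice by principal ideals. A similar map is used in [2] to transfer non-sobriety.

Put $x*_iy=x[i:=y_i]$, and call a subset of $R$ *stable* if it is closed under all the operations $*_i$. Principal ideals are stable, as are intersections and directed unions of stable sets. The closure of a stable set $B$ is stable too: continuity in the first variable gives $\overline B*_iB\subseteq\overline B$, and continuity in the second then gives $\overline B*_i\overline B\subseteq\overline B$. Hence the closed stable sets form a complete lattice $L$ under inclusion, in which directed suprema are closures of unions. It follows that $\eta:R\to L$, $\eta(x)={\downarrow}x$, is continuous.

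Let $\mathcal K$ and $C$ be as in Section 3. The set $\{B\in L:B\subseteq C\}$ is closed in $L$ and meets each compact upper set ${\uparrow}\eta(K)$. By (XL), some $B\in L$ with $B\subseteq C$ lies in all the sets ${\uparrow}\eta(K)$. That is, $B$ meets every $K\in\mathcal K$.

For any $b\in B$, stability gives $\pi_i(B)=\{t:b[i:=t]\in B\}$, which is closed. So $\prod_i\pi_i(B)$ is closed in the product topology. It meets each of the sets ${\uparrow}(K\cap B)$, which are compact and saturated in that coarser topology. By (SXXZ), some $p\in\prod_i\pi_i(B)$ lies in every ${\uparrow}(K\cap B)$. Thus $p\in\bigcap\mathcal K$, and the closed set $B\cap{\downarrow}p$ is nonempty.

Let $m$ be maximal in $B\cap{\downarrow}p$. For each $i$, stability gives $m\le m[i:=p_i]\in B\cap{\downarrow}p$, so $m_i=p_i$. Hence $p=m\in B\subseteq C$, as required. $\blacksquare$
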